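\documentclass[a4paper,english]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\title[The entropy of one-tape Turing machines by counting]{A counting proof
  that the entropy of one-tape Turing machines is computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}

\begin{document}

\begin{abstract}
Jeandel proved that the maximum speed and the entropy of a one-tape
Turing machine can be computed to any precision, and that the speed is a
rational number, attained on an ultimately periodic configuration. We
give a short and self-contained proof of these results by cutting and
pasting finite computations. It shows that the obvious algorithm is
correct: simulating $n$ steps on all tapes gives both quantities with an
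explicit error $O(1/\log n)$.
\end{abstract}

\maketitle

\section*{Introduction}

A Turing machine becomes a dynamical system when it is allowed to start
in any state and on any infinite tape \cite{Moore,Kurka}. Two growth rates
are attached to this system. The \emph{speed} tells how many cells the
machine can read in $n$ steps, and the \emph{entropy} tells in how many
ways it can behave during these steps.

With two tapes, no algorithm approximates the entropy \cite{DB}. With one
tape, it is still undecidable whether the entropy is positive \cite{GOT}.
Jeandel \cite{Jeandel} showed nevertheless that the speed and the entropy
of a one-tape machine can be approximated to any prescribed precision.

His proof, the only earlier one we know, studies an optimal infinite
computation. For the entropy, such a computation is supplied by theorems
of Brudno and Simpson on Kolmogorov complexity. He shows that its head
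escapes to one side, and that the first and last visits to a cell happen
at asymptotically equal times. The computation then becomes a path in an
infinite graph of crossing sequences. This path is rerouted into a finite
subgraph, with an estimate of the complexity that is lost, and the
subgraph is finally encoded as a subshift of finite type. The result is a
sequence of lower bounds, converging at an unspecified rate.

All these stages can be replaced by two observations on finite
computations. Call \emph{loop} a piece of tape with the same crossing
sequence at both ends. First, loops can be repeated, so that they are
neither faster than the speed allows nor more numerous than the entropy
allows. Second, the cells read in $n$ steps are covered, with $o(n)$
exceptions, by a small number of disjoint loops. Hence computations of
$n$ steps cannot do much better than the limit. This gives a rate of
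convergence in the very definitions of the speed and the entropy, and
computability follows.

Several ideas come from earlier work. Crossing sequences and their
cut-and-paste property are due to Hennie \cite{Hennie}. Using them for
the speed and the entropy, and exploiting the scarcity of the long ones,
is Jeandel's idea, and our proof of rationality adapts his argument on
cycles. Counting short and long crossing sequences is also the method of
the $n\log n$ lower bounds of Trakhtenbrot and Hartmanis
\cite{Trak,Hartmanis}. The closest quantitative result is due to Guillon
and Salo \cite{GS}: a machine of speed zero reads $O(n/\log n)$ cells in
$n$ steps. This is the zero-speed case of our estimate for the speed. The
covering is a variant of loop erasure \cite{Lawler}. Getting a rate by
comparing a submultiplicative count with a count of pieces that can be
concatenated is in the spirit of Hammersley and Welsh \cite{HW}. None of
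these results is assumed below.

Section~\ref{sec:def} contains the definitions. Section~\ref{sec:comp}
proves the two observations, then the rate of convergence, and ends with
the three theorems of Jeandel.

\section{Definitions}
\label{sec:def}

A one-tape Turing machine $M$ is given by a finite set of states $Q$, a
finite alphabet $\Sigma$ and a total map
$\delta : Q\times\Sigma \to Q\times\Sigma\times\{-1,0,1\}$. A
\emph{configuration} is an element of $Q\times\Sigma^{\mathbb Z}$, the
head being on cell $0$. In one \emph{step} the machine reads the cell
under the head, then changes state, writes and moves as $\delta$
prescribes. We say that the step is made \emph{in} the cell that it reads.
Logarithms are in base $2$.

\subsection*{The speed}

Write $s_n(c)$ for the number of distinct cells read in the first $n$
steps from the configuration $c$, and $g_n=\max_c s_n(c)$.

\begin{definition}
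The (maximum) speed of $M$ is
\[ S = S(M) = \lim_n \frac{g_n}{n} = \inf_n \frac{g_n}{n}. \]
\end{definition}

\subsection*{The entropy}

The \emph{trace} of a sequence of steps lists, for each step, the current
state and the letter read. Let $T_n\subseteq (Q\times\Sigma)^n$ be the set
of traces of the first $n$ steps from all configurations.

\begin{definition}
The entropy of $M$ is
\[ H = H(M) = \lim_n \frac{\log|T_n|}{n} = \inf_n \frac{\log |T_n|}{n}. \]
\end{definition}

Both limits exist and equal the infima by Fekete's lemma, since
$g_{n+m}\le g_n+g_m$ and $|T_{n+m}|\le|T_n|\,|T_m|$. These are the
definitions of \cite{Jeandel}. The number $H$ is the topological entropy
of $M$ in the moving-tape model \cite{Oprocha}.

\subsection*{Runs}

A \emph{run} of \emph{duration} $n\ge1$ consists of the first $n$ steps
from some configuration, up to translation. Its \emph{cells} are the cells
that it reads; the rest of the tape is forgotten. They form an interval,
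whose initial content is the \emph{word} of the run. The head may start
and finish anywhere in this interval, and the move of the last step is
ignored.

Let $W_n$ be the set of words of runs of duration $n$. The trace of a run
determines the moves of the head, and therefore the word. Conversely, a
run of given duration is determined by its word, its initial state and
its starting cell. Thus
\begin{equation}
\label{eq:words}
g_n=\max_{x\in W_n}|x|, \qquad |W_n|\le|T_n|\le n\,|Q|\,|W_n| .
\end{equation}

\section{Computability of the speed and the entropy}
\label{sec:comp}

The integers $g_n$ and $|T_n|$ are computable from $M$ and $n$: try all
states and all contents of the cells $-n,\dots,n$. What we need is to
bound how far $g_n$ can exceed $Sn$, and how far $|T_n|$ can exceed
$2^{Hn}$. We show that for loops there is no excess at all
(Proposition~\ref{prop:pump}), and that a run is mostly made of a few
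loops (Proposition~\ref{prop:cover}). The bounds follow in
Theorem~\ref{thm:rate}.

\subsection{Crossing sequences}

A \emph{boundary} of a run separates two adjacent cells of this run. We
write $x|y$ for the boundary that cuts the word into the nonempty words
$x$ and $y$. It is \emph{crossed} whenever two consecutive steps of the
run are made on different sides of it. Its \emph{crossing sequence}
lists, for each crossing in turn, the direction of the move and the state
on arrival. This sequence is nonempty and its directions alternate.

Given an integer $k\ge1$, call a crossing sequence \emph{short} if its
length is at most $k$, and \emph{long} otherwise. Throughout, we put
\[ N=(2|Q|)^k . \]

\begin{fact}
\label{fact:count}
There are at most $N$ short crossing sequences. If a run makes $t$ steps
in an interval of cells, then at most $t/k$ boundaries between cells of
this interval have a long crossing sequence.
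\end{fact}

Indeed, there are at most $2k|Q|^k\le N$ short sequences, and each
crossing of a boundary inside the interval is the move of one of the $t$
steps.

Next comes Hennie's cut-and-paste property, which is where it matters
that there is only one tape.

\begin{fact}
\label{fact:splice}
Let $\rho$ and $\rho'$ be runs with words $xy$ and $x'y'$, having the same
crossing sequence $w$ at $x|y$ and at $x'|y'$. Then there is a run with
word $xy'$ that makes in $x$ the same sequence of steps as $\rho$, and in
$y'$ the same sequence of steps as $\rho'$. Its crossing sequences are
those of $\rho$ inside $x$, those of $\rho'$ inside $y'$, and $w$ at
$x|y'$.
\end{fact}

\begin{proof}
Align the two boundaries. Their $r=|w|$ crossings cut $\rho$ into
successive pieces $A_0,\dots,A_r$ and $\rho'$ into $A'_0,\dots,A'_r$, each
piece lying on one side. The sequence $w$ determines the side of the
$i$-th piece and, for $i\ge1$, the cell and the state in which it begins.
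Put $B_i=A_i$ if this side is the left one, and $B_i=A'_i$ otherwise.

Start $M$ on $xy'$ in the cell and state in which $B_0$ begins. It
executes $B_0$. Suppose it has executed $B_0,\dots,B_{i-1}$, with
$i\le r$. The last move is the $i$-th crossing of $w$, so $M$ is in the
cell and state in which $B_i$ begins. This side of the tape has been
modified only by the earlier pieces on this side, and they come from the
same run as $B_i$. Hence $M$ executes $B_i$. So $B_0\cdots B_r$ is a run
with the required steps, and it reads exactly the cells of $xy'$. Its
crossing sequence at $x|y'$ is $w$, and every crossing of another
boundary takes place within a piece.
\end{proof}

We call this operation \emph{splicing} $x|y$ with $x'|y'$.

\subsection{Loops}

\begin{definition}
A \emph{loop} of a run is a nonempty interval of cells delimited by two
boundaries with the same crossing sequence $w$. Its \emph{type} is
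$(w,\ell,t)$, where the \emph{length} $\ell$ is its number of cells and
the \emph{time} $t\ge\ell$ is the total number of steps made in them. We
write $L(w,\ell,t)\subseteq\Sigma^\ell$ for the set of initial contents of
the loops of this type, in all runs of $M$.
\end{definition}

Note that a loop is an interval of space. Its $t$ steps need not be
consecutive.

\begin{proposition}
\label{prop:pump}
If $L=L(w,\ell,t)$ is nonempty, then $\ell\le St$ and $|L|\le 2^{Ht}$.
\end{proposition}

\begin{proof}
Fix a run $\rho$ with crossing sequence $w$ at some boundary $x|y$, and
let $m$ be its duration. Any $v\in L$ occurs as a loop of type
$(w,\ell,t)$ in a run with some word $x'vy'$. Splicing $x|y$ with
$x'|vy'$ gives a run with word $xvy'$ that has $w$ at both ends of $v$.
Splicing $xv|y'$ with $x|y$ then gives a run with word $xvy$ and duration
$m+t$. This run makes the same steps as $\rho$ in $x$, and still has $w$
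at the right end of $x$. We can therefore insert another element of $L$
at this boundary, and so on:
\begin{equation}
\label{eq:pump}
x\,v_1\cdots v_j\,y\in W_{m+jt}
\qquad\text{for all } j \text{ and all } v_1,\dots,v_j\in L .
\end{equation}
For each $j$ these $|L|^j$ words are distinct, as all the $v_i$ have
length $\ell$. By \eqref{eq:words}, we get $g_{m+jt}\ge j\ell$ and
$\log|T_{m+jt}|\ge j\log|L|$. Divide by $m+jt$ and let $j$ tend to
infinity.
\end{proof}

\begin{proposition}
\label{prop:cover}
Let $k\ge1$. Every run of duration $n$ has a family of disjoint loops that
covers all but at most $n/k+N+1$ of its cells. These loops have short
crossing sequences at their ends, a different one for each loop.
\end{proposition}

\begin{proof}
Treat the cells from left to right, by repeating the following. Declare
the leftmost untreated cell \emph{free}. If there is a boundary on its
right, and its crossing sequence $w$ is short and occurs again further
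right, take as a loop all the cells between this boundary and the
\emph{last} boundary with sequence $w$. For example, if $\alpha,\beta$
are short and $\gamma$ is long, we may get
\[
a_1 \overset{\alpha}{\big|}
\underbrace{a_2 \overset{\beta}{\big|} a_3}_{\text{loop}}
\overset{\alpha}{\big|} a_4 \overset{\gamma}{\big|} a_5
\overset{\beta}{\big|}
\underbrace{a_6 \overset{\gamma}{\big|} a_7}_{\text{loop}}
\overset{\beta}{\big|} a_8 .
\]
Once a short sequence $w$ has been met immediately to the right of a free
cell, all later free cells lie beyond the last occurrence of $w$. So each
short sequence follows at most one free cell, and gives at most one loop.
Any other free cell is followed by a long sequence or is the rightmost
cell. By Fact~\ref{fact:count}, there are at most $N+n/k+1$ free cells.
\end{proof}

We now put the two propositions together.

\begin{theorem}
\label{thm:rate}
For all $n,k\ge1$, with $N=(2|Q|)^k$ and $F=n/k+N+1$,
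\begin{gather*}
Sn\le g_n\le Sn+F,\\
2^{Hn}\le|T_n|\le 2^{Hn}\,|Q|\,|\Sigma|^{F}\,n^{3N+2}.
\end{gather*}
\end{theorem}

\begin{proof}
The lower bounds hold because $S$ and $H$ are infima. For each word in
$W_n$, choose a run of duration $n$ with this word and apply
Proposition~\ref{prop:cover}. The loops are disjoint, so their times add
up to at most $n$.

We begin with the speed. By Proposition~\ref{prop:pump}, the loops contain
at most $Sn$ cells in total. At most $F$ cells remain, so $g_n\le Sn+F$.

For the entropy, observe that the word can be rebuilt from the following
data.
\begin{itemize}
\item For each short sequence $w$, the number of cells to the left of its
  loop, and the length and the time of this loop; or $(0,0,0)$ if $w$ has
  no loop. These numbers are less than $n$, so there are at most $n^{3N}$
  possibilities.
\item The initial contents of the loops. Their types $(w,\ell_w,t_w)$ are
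  now known, so Proposition~\ref{prop:pump} leaves at most
  $\prod_w 2^{Ht_w}\le2^{Hn}$ possibilities.
\item The initial letters of the remaining cells, from left to right. They
  form a nonempty word of length at most $\min(n,F)$, so there are at
  most $n|\Sigma|^F$ possibilities.
\end{itemize}
Hence $|W_n|\le 2^{Hn}|\Sigma|^F n^{3N+1}$, and \eqref{eq:words} gives the
result.
\end{proof}

\subsection{The main theorems}

The three theorems of \cite{Jeandel} now follow.

\begin{theorem}
\label{thm:speed}
An approximation of $S(M)$ within $\epsilon$ can be computed from a
one-tape machine $M$ and a rational $\epsilon>0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rate},
\[ 0\le \frac{g_n}{n}-S\le\frac1k+\frac{N+1}{n}. \]
Take $k\ge2/\epsilon$, then $n\ge2(N+1)/\epsilon$, and output $g_n/n$.
\end{proof}

\begin{theorem}
\label{thm:rational}
The speed $S(M)$ is rational, and $s_n(c)/n$ tends to $S(M)$ for some
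configuration $c$ whose tape is ultimately periodic in both directions.
\end{theorem}

\begin{proof}
If $S=0$, any constant tape will do, so let $S>0$. Let $R$ be the supremum
of the ratios $\ell/t$ of all loops, with $R=0$ if there are none.
Proposition~\ref{prop:pump} gives $R\le S$. Proposition~\ref{prop:cover}
gives $g_n\le Rn+n/k+N+1$, hence $S\le R+1/k$ for all $k$. So $R=S$.

We show that this supremum is attained. Call a loop \emph{simple} if the
$\ell-1$ boundaries between its cells have distinct crossing sequences. If
a loop is not simple, two of these boundaries delimit a smaller loop.
Splicing the run with itself deletes the smaller loop, and what remains of
the original one is a loop of the new run. The lengths of these two
shorter loops add up to $\ell$ and their times to $t$, so one of them has
ratio at least $\ell/t$. By induction on the length, $S$ is also the
supremum over simple loops.

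Fix $k\ge4/S$. By Fact~\ref{fact:count}, a simple loop of ratio at least
$S/2$ satisfies
\[ St/2\le\ell\le 1+N+t/k\le 1+N+St/4, \]
so that $\ell\le t\le4(N+1)/S$. This leaves finitely many ratios. Thus
$S=\ell/t$ for some loop, and $S$ is rational.

Let $v$ be the initial content of this loop, and take $\rho,x,y,m$ as in
the proof of Proposition~\ref{prop:pump}. By left-right symmetry we may
assume that $\rho$ starts in $x$. The run with word $xv^jy$ built for
\eqref{eq:pump} has the same crossing sequence as $\rho$ at the right end
of $x$, and the same steps in $x$. So it starts in the same cell of $x$
and in the same state. Let $c$ be the configuration with this state, this
head position, and the tape $\cdots aaa\,x\,vvv\cdots$, for any letter
$a$. The run with word $xv^jy$ agrees with the computation from $c$ until
it first enters $y$, and by then it has read all of $v^j$. Hence
$s_{m+jt}(c)\ge j\ell$ for all $j$. Since $s_n(c)$ is nondecreasing in $n$
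and at most $g_n$, we get $s_n(c)/n\to\ell/t=S$.
\end{proof}

\begin{theorem}
\label{thm:entropy}
An approximation of $H(M)$ within $\epsilon$ can be computed from a
one-tape machine $M$ and a rational $\epsilon>0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rate},
\[
0\le\frac{\log|T_n|}{n}-H\le\frac{\log|\Sigma|}{k}
+\frac{\log|Q|+(N+1)\log|\Sigma|+(3N+2)\log n}{n}.
\]
Find $k$ for which the first term on the right is less than $\epsilon/3$,
then $n$ for which the second one is too. Output $\frac1n\log|T_n|$,
evaluated within $\epsilon/3$.
\end{proof}

For $n\ge4|Q|^2$ we may take
$k=\lfloor\log n/(2\log(2|Q|))\rfloor$, so that $N\le\sqrt n$. The errors
in the proofs of Theorems~\ref{thm:speed} and~\ref{thm:entropy} are then
$O(1/\log n)$, with constants that depend only on $|Q|$ and $|\Sigma|$.

\section*{Open Problems}

For a fixed machine, our algorithms use a value of $n$ exponential in
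$1/\epsilon$, and enumerating the tapes then takes doubly exponential
time. We do not know the true complexity of approximating the entropy.

Jeandel also asks which numbers are entropies of one-tape machines, and
conjectures that they are the entropies of subshifts of finite type. The
present proof does not settle this. One loop is enough to attain the
speed, whereas our count for the entropy involves loops of unbounded
length, which may contain arbitrarily long crossing sequences.

\end{document}
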